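# The three contact blow-ups of a transverse loop differ by a change of radial coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casals, Pancholi and Presas defined the contact blow-up of a transverse loop in three ways: by surgery, by Gromov's Boothby–Wang construction, and by a contact cut. They proved that the results are contactomorphic. We give a short proof that uses no deformation of contact structures. One explicit change of coordinates turns the cut into either of the other two models.

## 1. Introduction

Let $(M^{2n+1},\xi)$ be a contact manifold with an embedded transverse loop. Casals, Pancholi and Presas [CPP] consider three blow-ups along the loop, depending on positive integers $a,b$:

- the surgery blow-up $\overline M_b$;
- the blow-up $M'_a$ proposed by Gromov [Gr, p. 343];
- the contact cut $\widetilde M_{(a,b)}$, in the sense of Lerman [L2].

Their main result [CPP, Theorem 7.1] gives contactomorphisms
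$$\overline M_b\cong\widetilde M_{(1,b)},\qquad M'_a\cong\widetilde M_{(a,1)}.$$
In particular, all three blow-ups agree when $a=b=1$.

**Previous work.** To my knowledge, the proof in [CPP] is the only proof of the full statement. It passes to an $a$-fold cover and introduces radial contact fibrations and their $\mathbb Z_a$-equivariant version. It proves a uniqueness lemma for these by convexity and Gray stability. It then argues that each construction yields such a fibration, using Gray stability again to change the Boothby–Wang connection.

In dimension three, Baldwin and Etnyre [BE, §2.1] observe that admissible transverse surgery is a contact cut. In symplectic geometry, the description of a blow-up as a quotient or a cut is due to Guillemin–Sternberg [GS] and Lerman [L1].

**What is new.** The contribution of this note is the proof. The interpolating function chosen in the surgery and the symplectic form chosen in Gromov's construction each determine a radial function $f$. In both cases the map to the cut is
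$$[u,\ z,\ re^{i\varphi}]\longmapsto\big[u,\ \sqrt f\,z,\ \sqrt{bf-a}\;e^{i\varphi}\big].$$
So these choices need not be deformed into one another: they are choices of a coordinate.

The proof uses no Gray or Moser argument, no covering, no contact fibration, and none of the lemmas of [CPP]. Besides calculus, it uses only the fact that a flat circle bundle over a simply connected manifold has a global parallel section through every point. The resulting maps are the identity outside a neighbourhood of the loop and match the exceptional divisors. In Gromov's case they also match the model contact forms.

Two ingredients are familiar from elsewhere. Rescaling the cutting variable by the square root of a positive function is how Karshon [Ka, §1] shows that a cut does not depend on the boundary defining function. The last step of §3.3 is the classical uniqueness argument for prequantum bundles [Ko].

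## 2. Definitions and statement

Let $\mathbb T\subset\mathbb C$ be the unit circle, with coordinate $u=e^{i\theta}$. Let $S\subset\mathbb C^n$ be the unit sphere. Let $B\subset\mathbb C^n$ and $D\subset\mathbb C$ be the open ball and disc of radius $R$, and write $w=re^{i\varphi}\in D$. Put $\lambda=\operatorname{Im}\sum\bar x_j\,dx_j$ and $\alpha=\lambda|_S$. Then
$$\lambda=\rho^2(\alpha+d\psi)\qquad\text{when }x=\rho e^{i\psi}z,\quad z\in S.\tag{1}$$
We use the same symbol for a form on a quotient and for its pullback.

A *tube* about the loop is a neighbourhood identified with $N=\mathbb T\times B$, so that the loop is $\mathbb T\times\{0\}$ and
$$\xi=\ker\eta,\qquad \eta=d\theta-\lambda.$$
As in [CPP], all three constructions are performed in one fixed tube. Tubes of every radius exist; see §4.

A *shell* is a subset $\mathbb T\times\{c<|x|<R\}$ of $N$. Each construction supplies a *filling*: a contact manifold $Y$, with a contactomorphism $g$ from the complement of a compact subset of $Y$ onto a shell. The blow-up is obtained by deleting $\mathbb T\times\{|x|\le c\}$ from $M$ and attaching $Y$ by $g$. Passing to a thinner shell does not change the result.

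An *isomorphism of fillings* is a contactomorphism $\Phi:Y\to Y'$ with $g'\circ\Phi=g$ over some shell. It extends by the identity to a contactomorphism of the blow-ups.

Here are the three fillings.

### The surgery $\overline M_b$ ([CPP, §4])

Assume $bR^2>1$. Choose a smooth function $H$ on $[0,R)$ with $H=r^2$ near $0$, with $H=b-r^{-2}$ near $R$, and with $H'>0$ for $r>0$. The filling is $S\times D$, with contact form and gluing map
$$\alpha+H(r)\,d\varphi,\qquad (z,re^{i\varphi})\longmapsto(e^{i\varphi},\,re^{ib\varphi}z)\quad(r\text{ near }R).\tag{2}$$
The exceptional divisor is $S\times\{0\}$.

### Gromov's blow-up $M'_a$ ([CPP, §5])

Assume $R^2>a$. The complex blow-up of $B$ at the origin is
$$L=(S\times D)/\mathbb T,\qquad t\cdot(z,w)=(tz,t^{-1}w).$$
It retracts onto $E=\{w=0\}=\mathbb{CP}^{n-1}$. We identify $L\setminus E$ with $B\setminus\{0\}$ by the blow-down map $[z,w]\mapsto wz$. Choose:

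- a $U(n)$-invariant symplectic form $\omega$ on $L$, equal to $d\lambda$ for $r$ near $R$, whose restriction to $E$ is $a$ times the Fubini–Study form $d\alpha$;
- a principal circle bundle $P\to L$ with a connection form $A$ such that $dA=-\omega$ (the Boothby–Wang bundle);
- an isomorphism $g_P$ of circle bundles with connection from $(P,A)$ to $(N,\eta)$, defined over some region $\{c<|x|<R\}$.

The filling is $(P,\ker A)$, glued by $g_P$. The exceptional divisor is $P|_E$.

This construction is made in [CPP] for $n\ge2$. We also allow $n=1$. There the condition on $E$ is empty, and we replace it by $\int_L\omega=2\pi(R^2-a)$.

### The cut $\widetilde M_{(a,b)}$ ([CPP, §6])

Assume that $a,b$ are coprime and $bR^2>a$. The action $t\cdot(u,x)=(t^au,t^bx)$ on $N$ has moment map $a-b|x|^2$. The cut keeps the region where this is nonpositive and collapses the orbits on its boundary. Its smooth and contact structures are defined as follows [L2, proof of Theorem 2.11]. Put
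$$Z=\{(u,x,v)\in N\times\mathbb C:\ b|x|^2-a=|v|^2\},\qquad t\cdot(u,x,v)=(t^au,t^bx,t^{-1}v).$$
This action is free, because $x\ne0$ on $Z$ and $a,b$ are coprime. The invariant form
$$\beta=\eta-\operatorname{Im}(\bar v\,dv)$$
vanishes on the orbits in $Z$ and descends to a contact form on $C_{a,b}=Z/\mathbb T$.

The filling is $(C_{a,b},\ker\beta)$. Its gluing map is $g_C[u,x,v]=(u,x)$, computed on the representative with $v$ real and positive. The exceptional divisor is $\{v=0\}$.

### The theorem

**Theorem.** *Fix a tube of radius $R$ about a transverse loop in $(M,\xi)$, and let $a,b$ be positive integers. For all choices of $H$ and of $(\omega,P,A,g_P)$ there are contactomorphisms*

1. $\overline M_b\cong\widetilde M_{(1,b)}$, *if $bR^2>1$;*
2. $M'_a\cong\widetilde M_{(a,1)}$, *if $R^2>a$.*

*In particular, $\overline M_1\cong\widetilde M_{(1,1)}\cong M'_1$ if $R>1$. The contactomorphisms come from isomorphisms of fillings that match the exceptional divisors. In case 2, the isomorphism pulls $\beta$ back to $A$.*

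The inequalities are exactly the conditions under which the blow-ups are defined.

## 3. Proof

### 3.1. Coordinates on the cut

Call a smooth rotation-invariant function $f=f(r)$ on $D$ an *$(a,b)$-profile* if

- $bf-a=r^2k$ for a smooth positive function $k$ on $D$;
- $f'(r)>0$ for $r>0$, and $f\to R^2$ at $\partial D$.

For such an $f$, put
$$Y_f=(\mathbb T\times S\times D)/\mathbb T,\qquad t\cdot(u,z,w)=(t^au,t^bz,t^{-1}w),$$
and
$$\beta_f=d\theta-f\alpha-(bf-a)\,d\varphi,\qquad g_f[u,z,w]=\big(e^{ia\varphi}u,\ \sqrt f\,e^{ib\varphi}z\big)\quad(w\neq0).\tag{3}$$
The form $\beta_f$ is smooth, since $(bf-a)\,d\varphi=k\operatorname{Im}(\bar w\,dw)$. By (1), $g_f^*\eta=\beta_f$.

**Lemma.** *The map*
$$F[u,z,w]=\big[u,\ \sqrt f\,z,\ \sqrt k\,w\big]$$
*is a diffeomorphism $Y_f\to C_{a,b}$ with $F^*\beta=\beta_f$ and $g_C\circ F=g_f$. It maps $\{w=0\}$ onto the exceptional divisor.*

*Proof.* Let $D'=\{|v|^2<bR^2-a\}$. The map $(u,x,v)\mapsto(u,x/|x|,v)$ identifies $Z$ with $\mathbb T\times S\times D'$. In these coordinates, $F$ fixes $u$ and $z$ and sends $w$ to
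$$v=\sqrt k\,w=\sqrt{bf-a}\;e^{i\varphi}.$$
This map is smooth, and its derivative at $0$ is $\sqrt{k(0)}\,\mathrm{id}$. For $r>0$ it preserves the angle, and its modulus has positive $r$-derivative. So it is a rotation-equivariant diffeomorphism $D\to D'$, and $F$ is a diffeomorphism of the quotients.

The forms $\lambda$ and $\operatorname{Im}(\bar v\,dv)$ pull back to $f\alpha$ and $(bf-a)\,d\varphi$. Hence $F^*\beta=\beta_f$. Finally, acting by $t=e^{i\varphi}$ makes $v$ real and positive, which gives $g_C\circ F=g_f$. ∎

It remains to recognise each of the other two fillings as some $Y_f$.

### 3.2. The surgery

Take $a=1$ and
$$f=\frac1{b-H}.$$
This is well defined because $0\le H<b-R^{-2}$. We have $bf-1=fH$, and $f=r^2$ near $\partial D$. So $f$ is a $(1,b)$-profile, with $k=fH/r^2$.

Since $a=1$, setting $u=1$ identifies $Y_f$ with $S\times D$. Then (3) becomes
$$\beta_f=-f\,(\alpha+H\,d\varphi),\qquad g_f(z,re^{i\varphi})=(e^{i\varphi},re^{ib\varphi}z)\quad(r\text{ near }R).$$
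These are the contact structure and gluing map of (2). The Lemma now proves part 1.

### 3.3. Gromov's blow-up

Take $b=1$.

**Step 1: reading the profile from $\omega$.** We find an $(a,1)$-profile $f$, equal to $r^2$ near $\partial D$, such that
$$\omega=d\big(f\alpha+(f-a)\,d\varphi\big)\qquad\text{on }S\times D.\tag{4}$$

The tangent space of $L$ at $[z,w]$ is $z^\perp\oplus T_wD$, where $z^\perp$ is the Hermitian orthogonal complement. The unitary map that fixes $z$ and equals $-1$ on $z^\perp$ acts on this space as $(-1)\oplus1$. It preserves $\omega$, so the two summands are $\omega$-orthogonal.

In particular, $\omega$ is nondegenerate on each disc $\{z\}\times D$. There it equals $h\,r\,dr\wedge d\varphi$, with $h$ smooth and nowhere zero on $D$. By invariance, $h$ is radial and independent of $z$. Since $h=2$ near $\partial D$, it is positive.

On $L\setminus E$ put $\gamma=\lambda/r^2=\alpha+d\varphi$. Then
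$$\iota_{\partial_r}\omega=rh\,\gamma,$$
because both sides vanish on $z^\perp$ and they agree on $T_wD$.

Let $f(r)$ be the primitive of $rh$ that equals $r^2$ near $R$. The form $\omega-d(f\gamma)$ is closed and is annihilated by $\partial_r$, so by Cartan's formula it is independent of $r$. It vanishes near $r=R$. Hence $\omega=d(f\gamma)$ on $L\setminus E$.

Next,
$$f-f(0)=r^2k,\qquad k(w)=\int_0^1 s\,h(sw)\,ds,$$
and $k$ is smooth and positive on $D$. For $w\ne0$ we have
$$\omega=d(f\gamma)=d\big(f\alpha+(f-f(0))\,d\varphi\big).$$
The first and last expressions are smooth on $S\times D$, so they agree everywhere. Restricting to $w=0$ gives $a\,d\alpha=f(0)\,d\alpha$, so $f(0)=a$ when $n\geq2$. When $n=1$, the same conclusion follows from $\int_L\omega=2\pi(R^2-f(0))$. Thus $f$ is an $(a,1)$-profile and (4) holds.

**Step 2: $Y_f$ is the Boothby–Wang bundle.** Since $b=1$, forgetting $u$ makes $Y_f$ a principal circle bundle over $L$, whose structure group rotates $u$. By (3) and (4), $\beta_f$ is a connection form with $d\beta_f=-\omega$. Where $f=r^2$, we have
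$$g_f[u,z,w]=(e^{ia\varphi}u,\ wz).$$
So there $g_f$ is an isomorphism of circle bundles with connection onto a shell in $(N,\eta)$.

Now compare $Y_f$ with the given bundle $P$. The fibrewise $\mathbb T$-equivariant maps $P\to Y_f$ form a circle bundle over $L$. It carries an induced connection, whose parallel sections are the connection-preserving isomorphisms. This connection is flat, because $dA=d\beta_f$.

The map $g_f^{-1}\circ g_P$ is a parallel section over a connected region $\{c<|x|<R\}$. Since $L\simeq\mathbb{CP}^{n-1}$ is simply connected, it extends to a global parallel section $\Phi:P\to Y_f$. Thus
$$\Phi^*\beta_f=A,\qquad g_f\circ\Phi=g_P\ \text{ over a shell},\qquad \Phi(P|_E)=\{w=0\}.$$
By the Lemma, $F\circ\Phi$ is the required isomorphism of fillings. This proves part 2 and the Theorem. ∎

Step 2 also shows that the data $(P,A,g_P)$ exist for every admissible $\omega$, since $(Y_f,\beta_f,g_f)$ is an example. For loops, this replaces the connection-extension argument of [CPP, Lemma 3.6 and Proposition 5.4].

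## 4. Remarks on conventions

These remarks confirm that §2 covers the constructions as they are presented in [CPP]. They are not used in §3.

**Signs and normalisations.** Circles have length $1$ in [CPP] and length $2\pi$ here, which multiplies $\eta$ by a constant. In [CPP, §6] the cut is written with $d\theta+\lambda$ and weights $(a,-b)$. The map $x\mapsto\bar x$ converts this to our convention. The "radius $a$" blow-up of [CPP, §5] is the one with $\omega|_E=a\,\omega_{FS}$, as above.

**Tubes of every radius exist.** The contact neighbourhood theorem gives a tube of some radius. For an integer $m\geq1$, the map
$$\psi_m(u,x)=\Big(u,\ \frac{u^mx}{\sqrt{1+m|x|^2}}\Big)$$
of [EKP, Proposition 1.24] embeds $\mathbb T\times\mathbb C^n$ into $\{|x|^2<1/m\}$. By (1), it satisfies $\psi_m^*\eta=\eta/(1+m|x|^2)$. Precomposing with $\psi_m$ for large $m$ therefore gives a tube of any radius.

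**The second description of the surgery.** In [CPP, §4], the surgery with parameter $b$ is also described as the surgery with parameter $1$, with its gluing map followed by $\psi_{b-1}$. Near the edge of the disc one then has $H=1-r^{-2}$, and the gluing map is
$$(z,re^{i\varphi})\longmapsto(e^{i\varphi},\rho e^{ib\varphi}z),\qquad \rho^2=\frac{r^2}{1+(b-1)r^2}=\frac1{b-H}.$$
This is again $g_f$ for $f=1/(b-H)$. The Lemma does not use the radius of $D$, so §3.2 applies to this description too.

**The identification of the ends.** As in the proof of [CPP, Proposition 5.4], we identified the ends of $L$ and $B$ by the blow-down map. Any other $U(n)$-equivariant identification has the form $rz\mapsto\rho(r)e^{i\tau(r)}z$ with $\rho'>0$. After shrinking the collar, it extends to an equivariant diffeomorphism of $L$ that is the identity near $E$. Transporting $(\omega,P,A)$ by this diffeomorphism returns us to §2.

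**The tube must be fixed.** The proof in [CPP] also works in a single tube; see their Remark 7.5. The statement would be false otherwise. For a knot in $S^3$ one has $H_1(\overline M_b)\cong\mathbb Z/(\ell+b)$, where $\ell$ is the framing of the tube. Precomposing with $\psi_1$ gives a tube of the same radius with framing $\ell+1$, and hence a different manifold.
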